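\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\kT}{k_\mathrm{B}T}
\newcommand{\Ghp}{\Delta G^{\mathrm{hp}}}
\newcommand{\Gint}{\Delta G^{\mathrm{int}}}
\newcommand{\mul}{\mathrm{mul}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\En}{\mathcal{E}}

\title{\Large A subcubic algorithm for the minimum free energy\\ of interacting nucleic acid strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complex of DNA or RNA strands can fold in exponentially many ways, and a basic prediction task is to find a fold of minimum free energy (MFE). When strands are repeated, the free energy includes a penalty for rotational symmetry, which the usual dynamic programs cannot see. For $c=\Oh(1)$ strands with $N$ bases and no pseudoknots, Shalaby and Woods solved the problem in $\Oh(N^4(c-1)!)$ time, and recently in $\Oh(N^3(c-1)!)$ time for the usual form of interior loop energies.

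We improve the dependence on both parameters. For standard fixed-precision nearest neighbour energies, with no limit on loop sizes, we give a deterministic algorithm that takes $2.45^cN^{2.625+o(1)}$ time, and $N^{2+o(1)}$ space for constant $c$. The exponent is $(3+\omega)/2$, where $\omega\le 9/4$ is the matrix multiplication exponent, and it matches the best one known for merely maximising the number of base pairs of one strand. The proof reads each structure from its centre, which reduces the symmetry penalty to keeping $\Oh(\log c)$ values per table entry. It then fills the tables for all strand orderings at once, using monotone min-plus products.

The time remains truly subcubic in $N$ and singly exponential in $c$ for real-valued parameters. With no assumption on interior loop energies we obtain $\Oh(2^cN^4+3^cN^3)$ time and $\Oh(2^cN^2)$ space, and there the exponent $4$ is optimal.
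\end{abstract}

\section{Introduction}

A DNA or RNA strand is a word over four bases, and a \emph{secondary structure} of one or more strands is a matching between complementary bases. The nearest neighbour model~\cite{mathews,santa,dirks} gives each structure a free energy, and the structures of \emph{minimum free energy} (MFE) are the most probable ones at equilibrium. Throughout, structures are connected and unpseudoknotted, $c$ is the number of strands and $N$ is their total length.

\begin{table}[t]
\centering\small
\begin{tabular}{p{4.7cm}||l|l|l}
Energies & Time & Space, $c=\Oh(1)$ & Reference\\ \hline\hline
Real, arbitrary interior loops & $\Oh((c-1)!\,N^4)$ & $\Oh(N^4)$ & \cite{SW}\\
 & $\Oh(2^cN^4+3^cN^3)$ & $\Oh(N^2)$ & \textbf{Theorem~\ref{thm:real}(b)}\\ \hline
Real, size--asymmetry form & $\Ot(3^cN^{3-\varepsilon})$ & $\Ot(N^2)$ & \textbf{Theorem~\ref{thm:real}(a)}\\ \hline
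Standard, fixed precision & $\Oh((c-1)!\,N^3)$ & $\Oh(N^2)$ & \cite{SW26}\\
 & $\Ot(6^{c/2}N^{2.625})$ & $\Ot(N^2)$ & \textbf{Theorem~\ref{thm:main}}\\
 & $\Ot(2^{c}N^{3.25})$ & $\Ot(N^2)$ & \textbf{Theorem~\ref{thm:main}}\\ \hline
\end{tabular}
\caption{\small Algorithms for MFE including rotational symmetry. The notation $\Ot$ hides factors $c^{\Oh(1)}N^{o(1)}$. The kinds of energies are defined in Section~\ref{sec:energy}.}\label{table}
\end{table}

For one strand, MFE is a classical application of dynamic programming~\cite{nussinov,zuker}. The time is $\Oh(N^4)$ in general, and $\Oh(N^3)$ when the energy of an interior loop splits into terms for its size, its asymmetry and its two ends~\cite{lyngso,dirkspierce}. Valiant's parsing method~\cite{valiant} reduces many folding problems to matrix products~\cite{zakov}. In the simplified model that only counts base pairs, Bringmann, Grandoni, Saha and Vassilevska Williams~\cite{BGSV} used it to get a truly subcubic algorithm. The best bound we know for that model is $N^{(3+\omega)/2+o(1)}$, due to Chi, Duan, Xie and Zhang~\cite{CDXZ} and made deterministic by Jin, Park, Saha and Xu~\cite{JPSX}.

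Several strands bring two more difficulties. They have up to $(c-1)!$ circular orderings, and a structure with $R$-fold rotational symmetry pays a penalty $\kT\log R$. Dirks, Bois, Schaeffer, Winfree and Pierce~\cite{dirks} computed the partition function in this setting and left MFE open. Hofacker, Reidys and Stadler~\cite{hofacker} treated two strands. Shalaby and Woods~\cite{SW} treated any constant number, in $\Oh(N^4(c-1)!)$ time and $\Oh(N^4)$ space. They later reached $\Oh(N^3(c-1)!)$ time and $\Oh(N^2)$ space~\cite{SW26} by decoding a magnified partition function, for energies of constant precision and with interior loops handled as in~\cite{dirkspierce}. Boehmer, Berkemer, Will and Ponty~\cite{boehmer} replaced $(c-1)!$ by $3^c$ for MFE \emph{without} the symmetry penalty, and \cite{SW} raised the prospect of doing so with it. For unbounded $c$, even base pair maximisation is APX-hard~\cite{condon}.

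\subsection{Statement of main results}

We write $\Ot$ to hide factors $c^{\Oh(1)}N^{o(1)}$, and $\omega$ for the exponent of matrix multiplication over $\mathbb Q$. It is known that $\omega\le9/4$~\cite{openai,pass}. \emph{Standard} energies (Definition~\ref{def:standard}) are those of the usual nearest neighbour form, rounded to a fixed precision. The following theorems hold for every $c$ and are proved in Section~\ref{sec:analysis}.

\begin{restatable}{theorem}{main}\label{thm:main}
For standard energies, the MFE of $c$ strands of total length $N$, including rotational symmetry, and a structure attaining it can be computed deterministically in time
\[
\Ot\Big(\min\big\{\,6^{c/2}N^{(3+\omega)/2},\ 2^cN^{1+\omega}\big\}\Big)
\]
and space $\Ot(2^cN^2)$.
\end{restatable}

Base pair maximisation is a special case of standard energies, so a smaller exponent than $(3+\omega)/2$ would also improve on~\cite{CDXZ,JPSX} for that problem. The second theorem removes the assumptions on the energies in two stages. Its part~(b) covers the full model of~\cite{SW}, and shows that some assumption is needed to go below $N^4$.

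\begin{restatable}{theorem}{realthm}\label{thm:real}
Let the energies be real numbers. The MFE, including rotational symmetry, and a structure attaining it can be computed deterministically
\begin{enumerate}
\item[(a)] in time $\Ot(3^cN^{3-\varepsilon})$ and space $\Ot(2^cN^2)$, for an absolute constant $\varepsilon>0$, if interior loop energies have size--asymmetry form;
\item[(b)] in time $\Oh(2^cN^4+3^cN^3)$ and space $\Oh(2^cN^2)$ if they are arbitrary. In this case $\Omega(N^4)$ evaluations of the energy function are necessary, even for $c=1$.
\end{enumerate}
\end{restatable}

Repeated strands make the algorithms faster. If the $k$ distinct strands occur $n_1,\dots,n_k$ times, put
\begin{equation}\label{eq:DE}
D=\prod_{t=1}^k(n_t+1)\le2^c,\qquad E=\prod_{t=1}^k\binom{n_t+2}{2}\le3^c .
\end{equation}
Up to factors polynomial in $c$, the proofs give both theorems with $D$, $E$ and $\sqrt{DE}$ in place of $2^c$, $3^c$ and $6^{c/2}$. So MFE takes polynomial time for $c=\Oh(\log N)$, and also for any number of strands of $\Oh(1)$ types.

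\subsection{Proof overview and paper structure}

\subsubsection{Handling rotational symmetry: intuition for Sections~\ref{sec:ub} and~\ref{sec:dp}}

After the definitions in Section~\ref{sec:def}, we show that every structure, symmetric or not, has a loop none of whose branches covers more than half of the circle. Reading the structure around this loop gives a word, and the degree of symmetry is the largest $R$ for which the word is an $R$th power. We group these words into classes that do not refer to a strand ordering.

We then use the slice-swapping idea of Shalaby and Woods~\cite{SW}: two symmetric structures that can be cut in the same way yield an asymmetric one that is no worse than the worse of them. Within a class, this leaves only $\Oh(\log c)$ words to consider. A dynamic program over sub-multisets of strands, in the spirit of~\cite{boehmer}, finds their energies. Their degrees of symmetry are recovered by M\"obius inversion; a similar separation of degrees is used for partition functions in~\cite{SW26}.

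\subsubsection{Going below cubic time: intuition for Section~\ref{sec:fast}}

The algorithm of~\cite{BGSV} uses the fact that neighbouring table entries differ by $\Oh(1)$. This can fail for loop energies, because opening a single pair may move a long hairpin into a multiloop. One inequality survives: an unpaired base can always be added to the front of a piece of multiloop. This makes one factor of each product monotone, which is all that the method of~\cite{CDXZ,JPSX} needs. That method has an algebraic phase and a correction phase. We run the first for all sub-multisets together, as in fast subset convolution~\cite{BHKK}, so that it pays $2^c$ while the second pays $3^c$. Balancing the two gives $6^{c/2}$.

\subsection{Future work}

We have not obtained the bound $\Ot(2^cN^{(3+\omega)/2})$, which would combine the two bounds of Theorem~\ref{thm:main}. The only step that exceeds it is the joining of two pieces that both contain strand ends. Nor do we claim that $2^c$ is optimal. Directed Hamiltonicity and set cover with sets of bounded size now have subexponential algorithms~\cite{KKN}, and it is natural to ask for time $2^{o(c)}N^{\Oh(1)}$ here.

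\section{Definition of multi-stranded systems}\label{sec:def}

\subsection{Sites, gaps and secondary structures}

The input consists of $k$ distinct words, the \emph{strand types}, and a vector $M=(n_1,\dots,n_k)$ of positive multiplicities. The letters $U,V$ denote integer vectors between $0$ and $M$, and $|U|$ is the sum of the entries of $U$. There are $D$ such vectors, and $E$ pairs of them with $V\le U$.

A \emph{site} is a strand type together with a position in it. Expressions such as $i<j$ and $j-i$ are used only for sites of one type, and refer to positions. A \emph{gap} is either the \emph{bond} between two consecutive sites of a type, or the symbol $\star$, called the \emph{nick}. The gaps before and after site $i$ are $i^-$ and $i^+$. Thus $i^-=\star$ if $i$ is the first site of its type, and $i^+=\star$ if it is the last. Let $\chi(i)$ be the $t$th unit vector if $i$ is the first site of type $t$, and $0$ otherwise.

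\begin{Definition}[Structure]
Place the $c$ strands around a circle in any order, all in the same direction, labelling each base by its site and each space between neighbouring bases by its gap. A \emph{structure} $S$ is such an arrangement together with pairwise disjoint chords, called \emph{base pairs}, that join complementary bases, such that bonds and base pairs form a connected graph. Its \emph{degree of symmetry} $R(S)$ is the number of rotations of the circle that preserve the labels and the base pairs.
\end{Definition}

We identify structures that differ by a rotation. All we use about complementarity is that no base is complementary to itself. The chords cut the disc into regions called \emph{loops}, which are the nodes of a tree whose edges are the base pairs. Connectedness is equivalent to every loop having at most one nick (Lemma~\ref{lem:conn}).

\subsection{Free energy of a secondary structure}\label{sec:energy}

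As in~\cite{dirks,SW}, the MFE is the minimum over all structures of
\begin{equation}\label{eq:DG}
\Delta G(S)=\sum_{\text{loops } l}\Delta G(l)+(c-1)\Delta G^{\mathrm{assoc}}+\kT\log R(S).
\end{equation}
The middle term is constant and we omit it from now on. A loop with a nick is \emph{exterior}. Any other loop is a \emph{hairpin}, an \emph{interior loop} or a \emph{multiloop} according as it borders one, two, or at least three base pairs; stacks and bulges count as interior loops. The energies are as follows.
\begin{itemize}
\item A hairpin on sites $p,\dots,q$ has energy $\Ghp(p,q)$.
\item An interior loop with sides $p,\dots,d$ and $e,\dots,q$ has energy $\Gint(p,d,e,q)=\Gint(e,q,p,d)$.
\item A multiloop has energy $\alpha$, plus $\gamma^\mul$ per unpaired base, plus $\beta^\mul(i,j)$ for each base pair that a walk around the loop, in the direction of the strands, enters at $i$ and leaves at $j$.
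\item An exterior loop is scored like a multiloop, using $\gamma^\ext$ and $\beta^\ext$ and without $\alpha$.
\end{itemize}
The functions $\Ghp$ and $\Gint$ may take the value $\infty$. The model of~\cite{SW} has constant $\beta^\mul$ and $\beta^\ext=\gamma^\ext=0$. As there, evaluating a parameter and adding or comparing energies (including $\kT\log R$) take unit time.

\begin{Definition}[Size--asymmetry form and standard energies]\label{def:standard}
Let $a=d-p-1$ and $b=q-e-1$ be the numbers of unpaired bases on the two sides of an interior loop. Interior loop energies have \emph{size--asymmetry form} if there is a constant $s\ge1$ such that every \emph{large} loop, meaning one with $\max(a,b)\ge s$, satisfies
\[
\Gint(p,d,e,q)=\varphi(p,q)+\psi(d,e)+f(a+b)+h(a-b),
\]
where the four given functions may depend on $(\min(a,s),\min(b,s))$. The energies are \emph{standard} if, in addition:
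\begin{enumerate}
\item in some fixed unit all finite parameters are integers, $\alpha,\beta,\gamma,\varphi,\psi$ are $\Oh(1)$, and a finite loop energy is at most a constant times the number of bases on the loop in absolute value;
\item $f$ and $h$ are piecewise linear with $\Oh(\log N)$ pieces.
\end{enumerate}
\end{Definition}

The usual loop energies~\cite{mathews,santa}, rounded to any fixed precision, are standard. Their special cases are small loops, bulges and loops with one short side. The size term $f$ is a finite table continued by a logarithm, which has $\Oh(\log N)$ constant pieces after rounding. The asymmetry term $h$ is linear in $|a-b|$, possibly with a cap. Base pair maximisation is the case $\Ghp=\beta^\mul=\beta^\ext=-1$, $\Gint=-2$, $\alpha=\gamma^\mul=\gamma^\ext=0$.

\section{A logarithmic upper bound on symmetric contenders}\label{sec:ub}

\subsection{Structures as words}

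A \emph{letter} is a site marked with a dot (unpaired), an opening bracket or a closing bracket. A \emph{fragment} is a word of letters in which consecutive sites $i,j$ satisfy $i^+=j^-$, the brackets are balanced, matching brackets are complementary, and each loop enclosed by matching brackets has at most one nick. It runs from the gap before its first letter to the gap after its last. There is also an empty fragment from each gap to itself.

The \emph{content} of a fragment is the sum of $\chi$ over its letters. A fragment from $x$ to $y$ with content $U$ has length
\begin{equation}\label{eq:len}
\textstyle\sum_t U_t\,\ell_t+\mathrm{rem}(x)-\mathrm{rem}(y),
\end{equation}
where $\ell_t$ is the length of type $t$, $\mathrm{rem}(x)$ is the number of sites after the bond $x$ in its type, and $\mathrm{rem}(\star)=0$. Indeed, the expression is additive and equals $1$ for a single letter. In particular the length is at most $2N$.

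\begin{Definition}[Branches and chains]
A \emph{branch} is a fragment whose first and last letters are paired with each other. It is \emph{light} if at most $N/2$ gaps lie between these letters. Its \emph{weight} is the total energy of the loops it encloses. A \emph{chain} is a fragment that is a concatenation of unpaired letters and light branches, called its \emph{atoms}; the branches of a chain are those among its atoms. The gaps between atoms and at the ends are \emph{exposed}, an empty chain having one exposed gap. For $\tau\in\{\mul,\ext\}$, the \emph{$\tau$-weight} of a chain is a sum over its atoms, in which an unpaired letter contributes $\gamma^\tau$ and a branch with ends $i,j$ contributes its weight plus $\beta^\tau(i,j)$.
\end{Definition}

By \eqref{eq:len}, whether a branch is light depends only on its ends and content. The \emph{exponent} of a nonempty word $w$ is the largest $R$ such that $w=u^R$ for some word $u$, and $w$ is \emph{primitive} if its exponent is $1$. Suppose a chain from $x$ to $x$ with content $M$ equals $u^R$. Then $u$ is balanced, so it consists of whole atoms, and it is a chain from $x$ to $x$ with content $M/R$. Hence $R$ divides $g=\gcd(n_1,\dots,n_k)$, and also divides the number of branches of the chain.

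\subsection{How to read a structure from its centre}

A chain $w$ with content $M$ from a gap to itself can be closed into a circle. The circle carries exactly the given strands, and the exposed gaps of $w$ lie on one new loop. We sort such chains by the type of that loop.

\begin{Definition}[Classes]\label{def:classes}
Each of the following sets of chains, with content $M$ and from a gap to itself, is a \emph{class}.
\begin{itemize}
\item The \emph{exterior class}: chains from $\star$ to $\star$ with no further exposed nick.
\item The \emph{hairpin class} $(i,j)$, for $j<i$: a light branch with ends $i,j$, followed by the unpaired letters $j+1,\dots,i-1$.
\item The \emph{interior class} $(i,j,U)$: chains with no exposed nick and exactly two branches, whose first atom is a branch with ends $i,j$ and content $U$.
\item The \emph{multiloop class} $x$, for a bond $x$: chains from $x$ to $x$ with no exposed nick and at least three branches.
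\end{itemize}
Closing a word $w$ of a class gives a structure $S(w)$, by Lemma~\ref{lem:conn}. The \emph{energy} $\En(w)$ is the sum of the loop energies of $S(w)$.
\end{Definition}

\begin{lemma}\label{lem:centre}
Every structure equals $S(w)$ for a word $w$ of some class. For every word $w$ of a class, $R(S(w))$ is the exponent of $w$.
\end{lemma}

\begin{proof}
Each base pair bordering a loop cuts off a branch on the side away from that loop. Call the loop \emph{central} if all these branches are light. Choose a loop whose longest branch is as short as possible. If that branch were not light, cross its base pair into the neighbouring loop. The branch leading back is light, and all other branches of the new loop lie strictly inside the old branch, which contradicts the choice. So a central loop exists. Cutting the circle at a suitable gap of that loop gives a word of a class.

If $w=u^R$, rotation by $N/R$ positions is a symmetry of $S(w)$. For the converse, let $R=R(S(w))>1$. We first show that no base pair has exactly $N/2$ gaps on each side. Two such pairs would cross, so a nontrivial symmetry would map such a pair to itself and exchange its ends. The ends would then be the same base, which is impossible.

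It follows that the central loop is unique: a base pair on the tree path between two central loops would have at most $N/2$ gaps on each side, and hence exactly $N/2$. The loop through the exposed gaps of $w$ is central, so every symmetry fixes it and permutes the atoms of $w$ cyclically. Applying this to the rotation by $N/R$ shows that $w$ is an $R$th power.
\end{proof}

\subsection{Swapping slices}

Let
\[
K=1+\text{the number of distinct primes dividing } g ,
\]
so that $K\le 1+\log_2c$. The next lemma adapts the sandwich argument of~\cite{SW}. With two slices a swap can create a new symmetry, as in $(aba)(bab)=(ab)^3$, so that case takes an extra step.

\begin{lemma}\label{lem:swap}
From any $K$ distinct words of one class, one can construct a primitive word of that class whose energy is at most the largest of their energies.
\end{lemma}

\begin{proof}
Suppose none of the words is primitive. Words of the exterior and hairpin classes are all primitive, so the class is an interior or multiloop class. All exponents divide $g$, so two of the words are $u^R$ and $v^R$ for the same prime $R$. Here $u\ne v$, and both are chains of length $N/R$ and content $M/R$ from the same gap $x$ to itself.

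The word $u^{R-1}v$ belongs to the class and has energy $\frac{R-1}{R}\En(u^R)+\frac1R\En(v^R)$. In a multiloop class, this is because $u$ and $v$ each have at least $3/R$ branches and the $\mul$-weight is additive. In an interior class, it is because $R=2$ and closing any of the three words creates the same interior loop. If $R\ge3$, the word is primitive by Lemma~\ref{lem:words}. In an interior class it is primitive because its exponent divides $2$ and $u\neq v$.

There remains a multiloop class with $R=2$ and $uv=w^{R'}$ for some $R'\ge2$. Since $u\ne v$, the number $R'$ is odd. Then $w$ has even length, and its halves $w_1,w_2$ satisfy
\[
u=w^{(R'-1)/2}\,w_1,\qquad v=w_2\,w^{(R'-1)/2}.
\]
As $u,v,w$ are chains from $x$ to $x$ without exposed nicks, so are $w_1$ and $w_2$. They are distinct because $u\ne v$, and both have content $M/(2R')$. Each contains a nick that is not exposed, and therefore a branch. Let $w_1'$ be one of them with the smaller $\mul$-weight and $w_2'$ the other. Then $(w_1')^{2R'-1}w_2'$ lies in the class, has energy at most $\En(uv)$, and is primitive by Lemma~\ref{lem:words}.
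\end{proof}

\section{Dynamic programming to find the true MFE}\label{sec:dp}

\subsection{The tables}

The \emph{list} of a multiset of numbers is the sorted sequence of its $K$ smallest elements, with multiplicity, padded with $\infty$. For lists $L,L'$, let $L\oplus L'$ be the list of their union and $L\otimes L'$ the list of their pairwise sums. These operations take $\Oh(K^3)$ time and form the commutative semiring used in $K$-best parsing~\cite{huang}. Adding a number to a list, or multiplying it by a positive integer, is done entrywise. The \emph{empty list} has all entries $\infty$.

We keep two main tables.
\begin{itemize}
\item $B(i,j,U)$ is the list of weights of light branches with ends $i,j$ and content $U$.
\item $C^\tau_{r,\nu}(x,y,U)$ is the list of $\tau$-weights of chains from $x$ to $y$ with content $U$, with $\nu\in\{0,1,2\}$ exposed nicks and with $r\in\{0,1,2,3\}$ branches, where $r=3$ stands for at least three.
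\end{itemize}
Entries with an index out of range are empty. Two auxiliary tables are defined by
\begin{align}
J(p,q,U)&=\bigoplus_{d>p,\ e<q}\big(B(d,e,U)+\Gint(p,d,e,q)\big),\label{eq:J}\\
\widehat B^\tau(x,y,U)&=\bigoplus_{i^-=x,\ j^+=y}\big(B(i,j,U)+\beta^\tau(i,j)\big).\label{eq:Bhat}
\end{align}

The list $B(i,j,U)$ is empty unless $i,j$ are complementary and \eqref{eq:len} gives the length of a light branch. In that case put $U'=U-\chi(i)-\chi(j)$. Splitting by the type of the outermost loop gives
\begin{equation}\label{eq:B}
\begin{split}
B(i,j,U)=L_{\mathrm{hp}}\oplus J(i,j,U')
&\oplus\bigoplus_{r=2}^3\big(C^\mul_{r,0}(i^+,j^-,U')+\alpha+\beta^\mul(j,i)\big)\\
&\oplus\bigoplus_{r=0}^3\big(C^\ext_{r,1}(i^+,j^-,U')+\beta^\ext(j,i)\big),
\end{split}
\end{equation}
where $L_{\mathrm{hp}}$ holds the single value $\Ghp(i,j)$ if $i<j$ and $U'=0$, and is otherwise empty. Here we used that branches inside a light branch are light.

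For chains, put $\nu'=\nu-1$ if $y=\star$ and $\nu'=\nu$ otherwise. Splitting by the last atom gives
\begin{equation}\label{eq:C}
\begin{split}
C^\tau_{r,\nu}(x,y,U)=L_0&\oplus\bigoplus_{j^+=y}\big(C^\tau_{r,\nu'}(x,j^-,U-\chi(j))+\gamma^\tau\big)\\
&\oplus\bigoplus_{r':\,\min(3,r'+1)=r}\ \bigoplus_{V\le U}\ \bigoplus_{z}\ C^\tau_{r',\nu'}(x,z,U-V)\otimes\widehat B^\tau(z,y,V),
\end{split}
\end{equation}
where $L_0$ accounts for the empty chain: it holds the single value $0$ if $x=y$, $U=0$ and $r=\nu'=0$, and is otherwise empty. Every branch and chain arises in exactly one way in these recurrences, so by induction on length they determine the tables, multiplicities included.

\subsection{From the tables to an MFE structure}

\begin{lemma}\label{lem:extract}
Given the tables, the MFE and a structure attaining it can be found in $\Oh(K^3DN^2)$ time.
\end{lemma}

\begin{proof}
By Definition~\ref{def:classes}, the list of energies of a class, and the list of energies of its $R$th powers for a divisor $R>1$ of $g$, are as follows.
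\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
Class & All words & $R$th powers\\ \hline
exterior & $\bigoplus_rC^\ext_{r,2}(\star,\star,M)$ & empty\\
hairpin $(i,j)$ & $B(i,j,M)+\Ghp(j,i)$ & empty\\
interior $(i,j,U)$ & $B(i,j,U)\otimes J(j,i,M-U)$ & $2B(i,j,U)+\Gint(j,i,j,i)$\\
multiloop $x$ & $\alpha+C^\mul_{3,0}(x,x,M)$ & $\alpha+R\cdot\bigoplus_{r\ge3/R}C^\mul_{r,0}(x,x,M/R)$
\end{tabular}
\end{center}
The entry for powers in an interior class applies when $R=2$, $2U=M$ and $j<i$; otherwise that list is empty.

Fix a class, and let $\En_K$ be the last entry of its list. Fewer than $K$ of its words have energy below $\En_K$. So for each $\En<\En_K$ and each $R\mid g$, the lists give the exact number $Y_R(\En)$ of $R$th powers of energy $\En$. By M\"obius inversion, the number of words of energy $\En$ and exponent exactly $R$ is
\[
X_R(\En)=\sum_{R':\ R\mid R'\mid g}\mu(R'/R)\,Y_{R'}(\En).
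\]
We claim that the minimum of $\Delta G(S(w))$ over the class is
\begin{equation}\label{eq:opt}
\min\Big(\{\En_K\}\cup\{\En+\kT\log R:\ \En<\En_K,\ X_R(\En)>0\}\Big).
\end{equation}
By Lemma~\ref{lem:centre}, the second set consists of the free energies of the words with energy below $\En_K$. Every other word has free energy at least $\En_K$. If $\En_K$ is finite, Lemma~\ref{lem:swap} gives a word with free energy at most $\En_K$. This proves the claim.

By Lemma~\ref{lem:centre} again, the MFE is the least value of \eqref{eq:opt} over all classes. There are at most $N$ multiloop classes, each taking $\Oh(K^3c)$ time since $g$ has $\Oh(\sqrt c)$ divisors. The other $\Oh(DN^2)$ classes take $\Oh(K^3)$ time each.

To get a structure, we trace back the at most $K$ words listed for the best class. If there are $K$ of them we also apply Lemma~\ref{lem:swap}. One of the resulting words attains \eqref{eq:opt}. To trace the $n$th occurrence of a value in a list, scan the individual sums on the right side of its formula in a fixed order, stop at the $n$th sum with that value, and continue with its summands. By induction, distinct entries give distinct words. One word needs $\Oh(N)$ steps, and a step using \eqref{eq:Bhat}--\eqref{eq:C} takes $\Oh(K^2DN)$ time. In \eqref{eq:J} we scan by increasing loop size, so finding a loop with $\ell$ bases takes $\Oh(K\ell^2)$ time. These costs add up to $\Oh(K^2DN^2)$ per word.
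\end{proof}

\section{Filling the tables with matrix products}\label{sec:fast}

In this section interior loop energies have size--asymmetry form. Matrices of lists are multiplied using $\oplus$ and $\otimes$. The \emph{convolution} of two families of matrices $(A_U)$ and $(A'_U)$ is the family $\big(\bigoplus_{V\le U}A_{U-V}\otimes A'_V\big)_{U\le M}$. For matrices of numbers we use the same terms with $\min$ and $+$. A single product is the case $M=0$, in which $D=E=1$.

\subsection{The order of evaluation}

Order the bonds type by type, each type in the direction of its strand, and put $\star$ last. Add dummy gaps with empty lists at the front, so that the number of gaps is a power of two and is $\Oh(N)$. A nonempty fragment of content $0$ from $x$ to $y$ then has $x<y$.

For a fixed content $U$, the \emph{cell} $(x,y)$ holds the lists $C^\tau_{r,\nu}(x,y,U)$ and $\widehat B^\tau(x,y,U)$, the lists $B(i,j,U)$ with $(i^-,j^+)=(x,y)$, and the lists $J(p,q,U)$ with $(p^+,q^-)=(x,y)$. A different cell $(x',y')$ \emph{precedes} it if $x'\ge x$ and $y'\le y$. Given two of the four $m\times m$ quadrants of a square block of cells, a \emph{transfer of size $m$} adds to the lists $J$ in the second quadrant all terms of \eqref{eq:J} that belong to large loops and use a list $B$ in the first. The following is a version of Valiant's recursion~\cite{valiant,zakov}.

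\begin{lemma}\label{lem:order}
The tables can be filled using $\Oh(c)$ convolutions of matrices of size $\Oh(N)$, then for each power of two $m=\Oh(N)$ a total of $\Oh(DN^2/m^2)$ products and transfers of size $m$, and $\Ot(DN^2)$ further time. Every left factor is a contiguous block of finished entries of a table $C^\tau_{r,\nu}(\cdot,\cdot,U)$, or is empty.
\end{lemma}

\begin{proof}
We treat the contents in rounds $|U|=0,1,\dots,c$. At the start of a round, $\Oh(1)$ convolutions give all terms of \eqref{eq:C} with $V\notin\{0,U\}$. In these convolutions, matrices of content $0$ and unfinished matrices are replaced by empty ones.

Fix $U\ne0$ and a cell $(x,y)$. Omitting $\tau,r,\nu$, the remaining product terms are
\[
C(x,z,0)\otimes\widehat B(z,y,U)\quad(z\ge x)\qquad\text{and}\qquad C(x,z,U)\otimes\widehat B(z,y,0)\quad(z<y).
\]
We say that they come from the cells $(z,y)$ and $(x,z)$, respectively. Apart from the first term with $z=x$, each comes from a preceding cell. So does each large-loop term of \eqref{eq:J}. Call these the \emph{far} terms.

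Only $c^{\Oh(1)}$ other terms remain for the cell. They use smaller contents, preceding cells, or the lists $B$ and $\widehat B$ of the cell itself. Moreover \eqref{eq:B} does not use the cell itself, because $U'=U$ implies $i^-<i^+$ and $j^-<j^+$. So once its far terms have been added and the preceding cells are finished, a cell can be finished in $\Ot(1)$ time, in the order $B,\widehat B,J,C$.

For intervals $X,Y$ of equal length, the procedure $\textsc{Solve}(X,Y)$ finishes the cell if $X\times Y$ is a single cell. Otherwise it halves the intervals into $X_1<X_2$ and $Y_1<Y_2$, and recurses on
\[
X_2\times Y_1,\quad X_1\times Y_1,\quad X_2\times Y_2,\quad X_1\times Y_2,
\]
an order that respects precedence. Before entering a quadrant it adds the far terms that come from the earlier quadrants. For $n=1,2$, these are the product $C(X_1,X_2,0)\otimes\widehat B(X_2,Y_n,U)$ for the quadrant $X_1\times Y_n$ and the product $C(X_n,Y_1,U)\otimes\widehat B(Y_1,Y_2,0)$ for $X_n\times Y_2$, together with at most three transfers per quadrant. We call $\textsc{Solve}$ on the whole square. Each far term is added exactly once, in the call that separates its cell from the cell it comes from.

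For $U=0$, cells with $x\ge y$ hold only empty chains. To fill the cells $x<y$ within an interval, fill those within its halves $X<Y$ recursively, transfer from $X\times X$ and $Y\times Y$ to $X\times Y$, and call $\textsc{Solve}(X,Y)$. A product term with $x<z<y$ is regarded as coming from $(z,y)$ if $z\in X$, and from $(x,z)$ if $z\in Y$. Its other factor is already finished, so the same argument applies. For every content there are $\Oh(N^2/m^2)$ calls of size $m$.
\end{proof}

\subsection{From lists to numbers}

We separate the $K$ best terms by hashing modulo small primes, as in~\cite{FKS}.

\begin{lemma}\label{lem:lists}
A convolution of $m\times m$ matrices of lists, with $m=\Oh(N)$, reduces in $\Ot(Dm^2)$ time to $\Ot(1)$ convolutions of $m\times K^2m$ with $K^2m\times m$ matrices of numbers. Each column of a new left factor consists of the $n$th entries of a column of an old left factor, for some $n\le K$.
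\end{lemma}

\begin{proof}
Replace the inner index $z$ by $(z,n,n')$, which selects the $n$th entry on the left and the $n'$th on the right. Each output list then consists of the $K$ smallest of a collection of sums indexed by $(V,z,n,n')$. Number these indices from $1$ to $\Lambda=K^2Dm$.

For each of the first $\lceil K^2\log_2\Lambda\rceil+1$ primes $q$ and each residue modulo $q$, compute the convolution in which right-hand entries with an index outside that residue class are set to $\infty$. For each output position, form the list of the $q$ results. It is entrywise at least the true list, since the results come from distinct indices. It equals the true list if $q$ separates $K$ indices that realise the true list. The product of the pairwise differences of these indices is at most $\Lambda^{K^2}$ in absolute value, so one of our primes does not divide it. The entrywise minimum over $q$ is therefore the true list.
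\end{proof}

\subsection{Monotone convolutions}

\begin{lemma}\label{lem:mono}
Add $\gamma^\tau$ times the position of $x$ to row $x$ of $C^\tau_{r,\nu}(\cdot,\cdot,U)$. Then in every column, and for every $n\le K$, the $n$th entries are nondecreasing along the bonds of each strand type.
\end{lemma}

\begin{proof}
Let $i^-$ and $i^+$ both be bonds. Prefixing the unpaired letter $i$ maps chains from $i^+$ to $z$ injectively to chains from $i^-$ to $z$. It preserves the content and the numbers of branches and exposed nicks, and adds $\gamma^\tau$ to the weight. Hence $C^\tau_{r,\nu}(i^-,z,U)\le C^\tau_{r,\nu}(i^+,z,U)+\gamma^\tau$ entrywise.
\end{proof}

For a single product, the time bound of the next lemma is that of~\cite{CDXZ,JPSX}. The halving step and the segments in the proof come from~\cite{CDXZ}, and the choice of modulus from~\cite{JPSX}. We give the whole argument because we need to share the algebraic work between contents and to keep the space small.

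\begin{lemma}\label{lem:conv}
Let $(A_U)$ and $(A'_U)$ be families of $m\times m$ matrices with entries in $\{-W,\dots,W\}\cup\{\infty\}$, where $m\le W=N^{\Oh(1)}$, and let every column of every $A_U$ be nondecreasing. Their convolution can be computed deterministically in space $\Ot(Dm^2+W)$ and time
\[
\Ot\big(\min\{\sqrt{DEW}\,m^{1+\omega/2},\ DWm^\omega\}\big).
\]
\end{lemma}

\begin{proof}
\emph{Reduction to counting.} Replace $\infty$ by $4W$, so that sums above $2W$ stand for $\infty$, and then shift all entries to be nonnegative. If they are all zero, so is the answer. Otherwise halve them, rounding down, and recursively compute the convolution $(Z'_U)$. Its columns are minima of nondecreasing sequences, so they are nondecreasing. Each entry of the answer lies between $2Z'_U(x,y)$ and $2Z'_U(x,y)+2$. So it suffices, for each $Z\in\{2Z',2Z'+1,2Z'+2\}$ and each $(U,x,y)$, to count the pairs $(V,z)$ for which
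\[
\delta=A_{U-V}(x,z)+A'_V(z,y)-Z_U(x,y)
\]
is zero. The recursion has depth $\Oh(\log W)$. Enlarging $W$ by a constant factor, assume that it is a power of two and that all entries of $A,A',Z$ lie in $[0,W)$.

\emph{Counting modulo $Q$.} Let $\zeta=\exp(2\pi\sqrt{-1}/Q)$, where $Q=\Ot(W)$. The number of pairs $(V,z)$ with $Q\mid\delta$ is
\begin{equation}\label{eq:dft}
\frac1Q\sum_{j=0}^{Q-1}\zeta^{-jZ_U(x,y)}\sum_{V\le U}\sum_z\zeta^{jA_{U-V}(x,z)}\,\zeta^{jA'_V(z,y)}.
\end{equation}
This is an integer, and $\Oh(\log(DW))$ bits of precision in the powers of $\zeta$ determine it. We can therefore work exactly with Gaussian integers of $\Ot(1)$ bits.

For one $j$, we find the inner double sums for all $(U,x,y)$ together, by a standard form of subset convolution~\cite{BHKK,cygan}. Let $\iota(U)$ be the mixed-radix number with digits $U_t$ and radices $n_t+1$, and let $\lambda(U)=|U|+(2c+1)\iota(U)$. For $U,V,V'\le M$, the equation $\lambda(V')+\lambda(V)=\lambda(U)$ says that both the numbers and their digit sums add up. Every carry lowers the digit sum, so this holds exactly when $V'+V=U$. Attach to each matrix of content $V$ the monomial of degree $\lambda(V)$, and add up each family. The required sums are coefficients of one product of matrices of polynomials of degree $\Oh(cD)$. Fast matrix and polynomial multiplication compute it in $\Ot(Dm^\omega)$ time and $\Ot(Dm^2)$ space.

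Taking the values of $j$ one at a time, we evaluate \eqref{eq:dft} in $\Ot(QDm^\omega)$ time. With $Q=2W$ only $\delta=0$ is counted, which proves the second time bound.

\emph{Removing nonzero multiples of $Q$.} Fix $(U,V,z,y)$. For $0\le\ell\le\log_2W$, a \emph{segment of level $\ell$} is a maximal interval of rows $x$ on which both $\lfloor A_{U-V}(x,z)/2^\ell\rfloor$ and $\lfloor Z_U(x,y)/2^\ell\rfloor$ are constant. The top level has one segment. By monotonicity, each segment splits into at most three segments of the next lower level, and these can be found by binary search. On a segment of level $\ell$, the value of $\delta$ differs by less than $2^\ell$ from its value $\delta_0$ in the first row. Call the segment \emph{active} if $\delta_0+\sigma$ is a nonzero multiple of $Q$ for some integer $\sigma$ with $|\sigma|<2^\ell$.

A segment of level $0$ is active exactly when its constant value of $\delta$ is a nonzero multiple of $Q$, and then all segments containing it are active. A depth-first search through active segments therefore finds all of these. For each, we subtract $1$ from the counts of the corresponding interval of rows, using two updates of a difference array. This leaves the number of zeros of $\delta$. Over all $(U,V,z,y)$, the time is $\Ot(Em^2)$ plus $\Ot(1)$ per active segment, and only the current search path is stored.

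\emph{Choosing $Q$.} Form a multiset $\mathcal X$ as follows. For every $(U,V,z,y)$, every level $\ell$, and every row $x$ that starts a run of equal values of $\lfloor A_{U-V}(x,z)/2^\ell\rfloor$, include $\delta+\sigma$ for all $|\sigma|<2^\ell$. Do the same for the runs of $\lfloor Z_U(x,y)/2^\ell\rfloor$. A column has at most $W/2^\ell$ runs, so $|\mathcal X|=\Oh(Em^2W\log W)$. All elements have absolute value below $3W$. Let $F(Q)$ be the number of nonzero multiples of $Q$ in $\mathcal X$. There are at most $F(Q)$ active segments.

The number of all multiples of $Q$ in $\mathcal X$ can be found in $\Ot(QDm^\omega)$ time without listing $\mathcal X$. For each level, use \eqref{eq:dft} with the factors for $A$ (respectively $Z$) set to zero in rows that do not start a run, multiply the $j$th term by the geometric sum $\sum_\sigma\zeta^{j\sigma}$, and add over $(U,x,y)$. The result exceeds $F(Q)$ by the number of zeros in $\mathcal X$, which does not depend on $Q$. So we can compare values of $F$.

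Let $1\le P\le W$ and $\Gamma=2^{\lceil\sqrt{\log_2W}\rceil}$. Start with $Q=1$, and while $Q<P$ multiply $Q$ by the prime $q\in[\Gamma,2\Gamma]$ that minimises $F(Qq)$. There are $\Omega(\Gamma/\log\Gamma)$ such primes, and a nonzero multiple of $Q$ in $\mathcal X$ is divisible by $Qq$ for at most $\log_2(3W)$ of them. By averaging, $F(Qq)\le F(Q)\cdot\Oh(\log^2W)/q$. There are at most $\sqrt{\log_2W}+1$ rounds, so at the end $P\le Q\le2\Gamma P$ and $F(Q)\le|\mathcal X|\,W^{o(1)}/Q$.

As $\Gamma=W^{o(1)}$, the total time is $\Ot(PDm^\omega+Em^2W/P)$. Take $P=(EWm^{2-\omega}/D)^{1/2}$, which is at least $1$. This gives the first time bound if $P\le W$. If $P>W$, the second bound is the smaller one.
\end{proof}

\subsection{Interior loops}

For real energies we use the following result, which builds on the work of Alman and Vassilevska Williams~\cite{AV}.

\begin{theorem}[Chan, Itakura, Ma and Yu~{\cite[Section~4]{CIMY}}]\label{thm:apsp}
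For some constant $\eta\in(0,1)$, the min-plus product of two real $m\times m$ matrices can be computed deterministically in $\Oh(m^{3-\eta})$ time.
\end{theorem}

Cutting the matrices into blocks of side $m^{2/3}$ and decreasing $\eta$, we may assume that the space is $\Oh(m^2)$. By Lemma~\ref{lem:lists}, a product of matrices of lists then takes $\Ot(m^{3-\eta})$ time.

Interior loops with the usual energies are known to admit nearly quadratic algorithms~\cite{ogurtsov}. We need a version that fits the order of Lemma~\ref{lem:order}, and one for arbitrary $f$ and $h$.

\begin{lemma}\label{lem:transfer}
A transfer of size $m$ takes $\Ot(m^2)$ time for standard energies, and $\Ot(m^{3-\eta^2/2})$ time for real energies of size--asymmetry form. In both cases the space is $\Ot(m^2)$.
\end{lemma}

\begin{proof}
Treat separately the $\Oh(c^2)$ choices of the strand types of $p$ and $q$ and of $(\min(a,s),\min(b,s))$, and identify sites with their positions. Note that
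\[
a+b=(q-p)-(e-d)-2,\qquad a-b=(d+e)-(p+q).
\]

For standard energies, also fix one linear piece of $f$ and one of $h$. The energy is then a function of $(p,q)$ plus a function of $(d,e)$. For given $(p,q)$, the relevant $(d,e)$ are those for which each of $d$, $e$, $e-d$ and $d+e$ lies in a prescribed interval. A four-dimensional range tree~\cite{bentley} on the $\Oh(m^2)$ sources splits this set into $\Ot(1)$ disjoint parts with precomputed $\oplus$-sums. Building the tree and answering all queries takes $\Ot(m^2)$ time and space.

For real energies, add $\psi$ to the sources beforehand and $\varphi$ to the results afterwards. The terms with one fixed value of $d-p$ form a single product: the source matrix, indexed by $(d,e)$, times a matrix of energies indexed by $(e,q)$. The same holds for a fixed value of $q-e$. This settles the cases $a<s$ and $b<s$.

Now let $a,b\ge s$. After translating the coordinates, which only shifts the arguments of $f$ and $h$, all coordinates lie in $[0,\Oh(m)]$ and the constraints read $p\le d$ and $e\le q$. Let $\rho=\Theta(m^{\eta/2})$ be a power of two, and call the dyadic intervals of length $\rho$ \emph{bands}. The terms with $p,d$ in the same band take $\rho$ products, one for each value of $d-p$, in which we discard the rows where $p$ and $d$ lie in different bands. Likewise, $\rho$ products give the terms with $e,q$ in the same band and $p,d$ in different bands. The cost so far is $\Ot(\rho m^{3-\eta})$.

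In each remaining term, $p$ and $d$ lie in the left and right halves of a unique dyadic interval, of length $2m_1\ge2\rho$. Similarly $e$ and $q$ determine one of length $2m_2\ge2\rho$. Fix $m_1$ and $m_2$, say with $m_1\le m_2$. There are $\Oh(m^2/(m_1m_2))$ pairs of such intervals. Each pair gives an $m_1\times m_2$ rectangle of sources, all of which contribute to every target in another such rectangle.

Cut both rectangles into squares of side $m_1$, and consider one square from each. Index the sources by $(e-d,\,d+e)$ and the targets by $(q-p,\,p+q)$, filling unused positions with empty lists. The term $f$ now depends only on the two first indices, and $h$ only on the two second indices. So the contribution is found by multiplying the source matrix on the left by a matrix of values of $f$, and on the right by a matrix of values of $h$. All three have size $\Oh(m_1)$. The total cost is
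\[
\Ot\Big(\frac{m^2}{m_1m_2}\cdot\frac{m_2^2}{m_1^2}\cdot m_1^{3-\eta}\Big)=\Ot(m^2m_2m_1^{-\eta})\le\Ot(m^3\rho^{-\eta}).
\]
Every term is included exactly once, and summing over the $\Oh(\log^2m)$ choices of $m_1,m_2$ gives the bound.
\end{proof}

\section{Time and space analysis of the MFE algorithm}\label{sec:analysis}

\main*

\begin{proof}
We fill the tables by Lemma~\ref{lem:order} and finish by Lemma~\ref{lem:extract}. Fragments have length at most $2N$, so all finite table entries are integers of absolute value $\Oh(N)$.

To compute a product or convolution, split the rows of the left factor into at most $k+1$ groups, one for the bonds of each type and one for $\star$, ignoring dummy rows. Shift the rows as in Lemma~\ref{lem:mono}, and undo the shift in the output. For each group, Lemma~\ref{lem:lists} gives instances whose left factors have nondecreasing columns. We make these square by repeating the last row on the left and the last column on the right. Lemma~\ref{lem:conv} then applies with $W=\Theta(K^2N)$.

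The $\Oh(c)$ convolutions take $\Ot(\min\{\sqrt{DE}\,N^{(3+\omega)/2},DN^{1+\omega}\})$ time. By Lemmas~\ref{lem:conv} and~\ref{lem:transfer}, the products and transfers of size $m$ together take
\[
\Ot\Big(D\,\frac{N^2}{m^2}\big(N^{1/2}m^{1+\omega/2}+m^2\big)\Big)\le\Ot\big(DN^{(3+\omega)/2}\big),
\]
since $\omega\ge2$. There are $\Oh(\log N)$ sizes, so this is within the bound for the convolutions. The tables and all working space fit in $\Ot(DN^2)$. The theorem follows from \eqref{eq:DE}.
\end{proof}

\realthm*

\begin{proof}
(a) Use Lemmas~\ref{lem:order} and~\ref{lem:extract} again, computing each convolution as $E$ separate products. By Theorem~\ref{thm:apsp} and Lemmas~\ref{lem:lists} and~\ref{lem:transfer}, the time is $\Ot(EN^{3-\eta}+DN^{3-\eta^2/2})$ and the space is $\Ot(DN^2)$. Take $\varepsilon=\eta^2/2$.

(b) Section~\ref{sec:dp} makes no assumption on $\Gint$. Evaluating \eqref{eq:J}--\eqref{eq:C} directly and applying Lemma~\ref{lem:extract} takes $\Oh(K^3(DN^4+EN^3))$ time and $\Oh(KDN^2)$ space. If $g=1$ then $K=1$. Otherwise every $n_t$ is at least $2$, so $D\le3^{c/2}$ and $E\le6^{c/2}$, and the powers of $K$ are absorbed by the stated bounds. The lower bound is Lemma~\ref{lem:lower}.
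\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AV} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem{bentley} J.~L. Bentley. Decomposable searching problems. \emph{Information Processing Letters}, 8(5):244--251, 1979.

\bibitem{BHKK} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski and M.~Koivisto. Fourier meets M\"obius: fast subset convolution. In \emph{STOC}, 2007.

\bibitem{boehmer} K.~Boehmer, S.~J. Berkemer, S.~Will and Y.~Ponty. RNA triplet repeats: improved algorithms for structure prediction and interactions. In \emph{WABI}, LIPIcs 312, 18:1--18:23, 2024.

\bibitem{BGSV} K.~Bringmann, F.~Grandoni, B.~Saha and V.~Vassilevska Williams. Truly subcubic algorithms for language edit distance and RNA folding via fast bounded-difference min-plus product. \emph{SIAM Journal on Computing}, 48(2):481--512, 2019.

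\bibitem{CIMY} T.~M. Chan, R.~Itakura, Z.~Ma and Y.~Yu. 3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized. arXiv:2610.42012, 2026.

\bibitem{CDXZ} S.~Chi, R.~Duan, T.~Xie and T.~Zhang. Faster min-plus product for monotone instances. In \emph{STOC}, 2022.

\bibitem{condon} A.~Condon, M.~Hajiaghayi and C.~Thachuk. Predicting minimum free energy structures of multi-stranded nucleic acid complexes is APX-hard. In \emph{DNA 27}, 2021.

\bibitem{cygan} M.~Cygan and M.~Pilipczuk. Exact and approximate bandwidth. \emph{Theoretical Computer Science}, 411:3701--3713, 2010.

\bibitem{dirks} R.~M. Dirks, J.~S. Bois, J.~M. Schaeffer, E.~Winfree and N.~A. Pierce. Thermodynamic analysis of interacting nucleic acid strands. \emph{SIAM Review}, 49(1):65--88, 2007.

\bibitem{dirkspierce} R.~M. Dirks and N.~A. Pierce. A partition function algorithm for nucleic acid secondary structure including pseudoknots. \emph{Journal of Computational Chemistry}, 24(13):1664--1677, 2003.

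\bibitem{finewilf} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proceedings of the AMS}, 16:109--114, 1965.

\bibitem{FKS} M.~L. Fredman, J.~Koml\'os and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{Journal of the ACM}, 31(3):538--544, 1984.

\bibitem{hofacker} I.~L. Hofacker, C.~M. Reidys and P.~F. Stadler. Symmetric circular matchings and RNA folding. \emph{Discrete Mathematics}, 312(1):100--112, 2012.

\bibitem{huang} L.~Huang and D.~Chiang. Better $k$-best parsing. In \emph{IWPT}, 2005.

\bibitem{JPSX} C.~Jin, J.~Park, B.~Saha and Y.~Xu. Deterministic monotone min-plus product and convolution. arXiv:2605.07150, 2026.

\bibitem{KKN} T.~Koana, S.~Kumabe and J.~Nederlof. Subexponential-time algorithms for $k$-set cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.

\bibitem{lyngso} R.~B. Lyngs{\o}, M.~Zuker and C.~N.~S. Pedersen. Fast evaluation of internal loops in RNA secondary structure prediction. \emph{Bioinformatics}, 15(6):440--445, 1999.

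\bibitem{mathews} D.~H. Mathews, J.~Sabina, M.~Zuker and D.~H. Turner. Expanded sequence dependence of thermodynamic parameters improves prediction of RNA secondary structure. \emph{Journal of Molecular Biology}, 288(5):911--940, 1999.

\bibitem{nussinov} R.~Nussinov and A.~B. Jacobson. Fast algorithm for predicting the secondary structure of single-stranded RNA. \emph{PNAS}, 77(11):6309--6313, 1980.

\bibitem{ogurtsov} A.~Y. Ogurtsov, S.~A. Shabalina, A.~S. Kondrashov and M.~A. Roytberg. Analysis of internal loops within the RNA secondary structure in almost quadratic time. \emph{Bioinformatics}, 22(11):1317--1324, 2006.

\bibitem{openai} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, \url{github.com/openai/math}, 2026.

\bibitem{pass} R.~Pass. Matrix multiplication from polynomial packings: a constructive and elementary proof of $\omega\le9/4$. arXiv:2610.28627, 2026.

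\bibitem{santa} J.~SantaLucia Jr and D.~Hicks. The thermodynamics of DNA structural motifs. \emph{Annual Review of Biophysics and Biomolecular Structure}, 33:415--440, 2004.

\bibitem{SW} A.~Shalaby and D.~Woods. An efficient algorithm to compute the minimum free energy of interacting nucleic acid strands. In \emph{ICALP}, LIPIcs 334, article 130, 2025. arXiv:2407.09676.

\bibitem{SW26} A.~Shalaby and D.~Woods. One partition function call to rule them all: efficiently computing the equilibrium landscape of multiple nucleic acid strands. arXiv:2611.27945, 2026.

\bibitem{valiant} L.~G. Valiant. General context-free recognition in less than cubic time. \emph{Journal of Computer and System Sciences}, 10(2):308--315, 1975.

\bibitem{zakov} S.~Zakov, D.~Tsur and M.~Ziv-Ukelson. Reducing the worst case running times of a family of RNA and CFG problems, using Valiant's approach. \emph{Algorithms for Molecular Biology}, 6:20, 2011.

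\bibitem{zuker} M.~Zuker and P.~Stiegler. Optimal computer folding of large RNA sequences using thermodynamics and auxiliary information. \emph{Nucleic Acids Research}, 9(1):133--148, 1981.

\end{thebibliography}

\appendix

\section{Appendix: Useful lemmas}

The first lemma is the connectedness test behind the recursions of~\cite{dirks}.

\begin{lemma}\label{lem:conn}
A circular arrangement of strands with disjoint chords is connected if and only if every loop has at most one nick.
\end{lemma}

\begin{proof}
A curve inside a loop that joins two of its nicks separates the bases and meets no bond or base pair. Conversely, suppose every loop has at most one nick. The boundary of each loop is then a cycle or a path of bonds and base pairs. Neighbouring loops share a base pair and the loops form a tree, so the whole graph is connected.
\end{proof}

\begin{lemma}\label{lem:words}
If $u\ne v$ are words of equal length and $R\ge3$, then $u^{R-1}v$ is primitive.
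\end{lemma}

\begin{proof}
The theorem of Fine and Wilf~\cite{finewilf} states that a word with periods $p$ and $q$ and length at least $p+q-\gcd(p,q)$ has period $\gcd(p,q)$. Suppose $u^{R-1}v=w^{R'}$ with $R'\ge2$, and let $n$ be its length. The prefix $u^{R-1}$ has periods $p=n/R$ and $q=n/R'$, and $\gcd(p,q)\ge n/(RR')$. Since $R'(R-2)\ge R-1$,
\[
p+q-\gcd(p,q)\le\frac nR+\frac{n(R-1)}{RR'}\le\frac{n(R-1)}{R}.
\]
So the prefix has period $\gcd(p,q)$. It begins with $w$, so $w$ is a power of a word of that length, and hence so is $u^{R-1}v$. As that length divides $|u|$, we get $u=v$, a contradiction.
\end{proof}

\section{Appendix: Arbitrary interior loop energies need quartic time}

\begin{lemma}\label{lem:lower}
A deterministic MFE algorithm that accesses $\Gint$ only by evaluating it needs $\Omega(N^4)$ evaluations. This holds for one strand, and for energies in $\{0,-1\}$ that depend only on the base sequence of the loop.
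\end{lemma}

\begin{proof}
Take the strand $\mathrm{G}^n\mathrm{A}\,\mathrm{G}^n\mathrm{AAA}\,\mathrm{C}^n\mathrm{A}\,\mathrm{C}^n$, of length $N=4n+5$. Choose $p,d,e,q$ from its four runs of G or C, in that order. The structure with base pairs $(p,q)$ and $(d,e)$ has an interior loop whose sequence determines the choice, so there are $n^4$ distinct loop sequences. Run the algorithm with all energies equal to $0$, so that the MFE is $0$. If one of these sequences is never evaluated, give it energy $-1$. The run is unchanged, but the MFE is now negative.
\end{proof}

\end{document}
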